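\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\Syes}{\bm{S}_{\mathrm{yes}}}
\newcommand{\Sno}{\bm{S}_{\mathrm{no}}}

\title{A Short Proof that Testing Sumsets is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Nadimpalli, Randolph, Servedio and Zamir showed that $\Omega(2^{n/2})$ queries are needed to test whether a subset of $\F_2^n$ is a \emph{sumset}, that is, a set of the form $A+A$. We give a short, self-contained proof of their theorem, for adaptive testers with two-sided error and with twice their distance parameter. The proof compares a random set with a random periodic set, after adding a fixed subspace to both. The periodic set then becomes a sumset, while the random set is far from every sumset by a crude count.
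\end{abstract}

\section{Introduction}

A set $S\subseteq\F_2^n$ is a \emph{sumset} if $S=A+A=\{a+b:a,b\in A\}$ for some $A\subseteq\F_2^n$. Sumsets are basic to additive combinatorics, and several recent papers ask what algorithms can learn about them. De, Nadimpalli and Servedio~\cite{DNS22} studied how to estimate the size of $A+A$ from queries to $A$. Abboud, Fischer, Safier and Wallheimer~\cite{AFSW25} proved that recognizing sumsets exactly is NP-complete.

The property testing version of the recognition problem was introduced by Chen, Nadimpalli, Randolph, Servedio and Zamir~\cite{CNRSZ}. In the \emph{$\eps$-sumset testing problem}, an algorithm makes membership queries to an unknown set $S$. It should accept if $S$ is a sumset, and reject if $S$ differs from every sumset in at least $\eps2^n$ points. The main theorem of~\cite{CNRSZ} is that this takes $\Omega(2^{n/2})$ queries for some constant $\eps$; their proof gives $\eps=1/80$. That proof builds on a lower bound for testing whether one set is a shift of another. The conference version of~\cite{CNRSZ} also goes through shift testing, and we know of no other proof.

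\subsection{This Work}

We give a simpler proof of the main theorem of~\cite{CNRSZ}.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1/40$, the $\eps$-sumset testing problem over $\F_2^n$ requires $\Omega(2^{n/2})$ queries, even for adaptive algorithms with two-sided error.
\end{theorem}

The proof uses only union bounds and basic linear algebra, and it relies on no outside result. We do not revisit the other theorems of~\cite{CNRSZ}, on shift testing and smoothed refutation.

\subsection{Technical Overview}

The hardest step in~\cite{CNRSZ} is to show that the ``no'' instances are far from all sumsets. Those instances are random on only half of the cube, so there are $2^{2^{n-1}}$ of them. This is no more than the number of sumsets, and a direct count fails. The authors therefore isolate a class of ``eligible'' sumsets and count it by a case analysis of how $A$ meets four cosets.

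We avoid this step by using ``no'' instances that are random on $31/32$ of the cube. They contain a fixed subspace $H$ of codimension $5$ and are uniformly random elsewhere. These instances far outnumber the sumsets, so the crude bound of $2^n3^{2^{n-1}}$ on the number of sumsets is enough.

What makes this possible is an identity that supplies matching ``yes'' instances. If $T$ is a subspace complementary to $H$, and $B\subseteq H$ satisfies $0\in B$ and $B+B=H$, then
\[
(B\cup T)+(B\cup T)=H\cup(B+T).
\]
For random $B$ and $T$, the set $B+T$ is a random periodic set with hidden periods $T$. A birthday bound shows that it looks random to an algorithm making few queries. The ``yes'' instances are sumsets with probability one, and the birthday bound concerns only a fixed set of queries, so no simulated oracle or deferred decisions are needed.

\subsection{Discussion}

Several ingredients come from earlier work. The plan of comparing two random instances is that of~\cite{CNRSZ}, as is the idea of forming $A$ from a large random subset of one coset and a few extra points. Our set $D$ below uses the same splitting into two subspaces as their shift tester. The bound $2^n3^{2^{n-1}}$ and its proof appear in Alon and Zamir~\cite[Section~4]{AZ24}, and the observation behind it is already in~\cite{CNRSZ}. The classical hardness of detecting a hidden period goes back to Simon~\cite{Simon97}. Our leaf-by-leaf treatment of adaptivity follows the lower bound of Buhrman, Fortnow, Newman and R\"ohrig for testing periodicity~\cite[Theorem~4.2]{BFNR}.

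The contribution here is the choice of instances. Taking the extra points to be a whole random complement of $H$ lets $H$ have any constant codimension at no cost in the argument. The exponent $n/2$ is unchanged, and whether it is optimal is a question from~\cite{CNRSZ} that we leave open.

\section{Preliminaries}

Random objects are written in boldface. We put $N:=2^n$, and call $S\subseteq\F_2^n$ \emph{$\eps$-far} from $S'$ if $|S\triangle S'|\ge\eps N$. For $0<\eps<1$, the number of sets that are not $\eps$-far from a given set is at most
\begin{equation}\label{eq:ball}
\sum_{i\le\eps N}\binom Ni\;\le\;\eps^{-\eps N}\sum_{i=0}^N\binom Ni\eps^i\;=\;\eps^{-\eps N}(1+\eps)^N\;\le\;(e/\eps)^{\eps N}.
\end{equation}

\section{Lower Bound for Testing Sumsets}

A tester for $\eps\le1/40$ is also a tester for $\eps=1/40$, so Theorem~\ref{thm:main} follows from this explicit statement.

\begin{theorem}\label{thm:formal}
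Let $n\ge12$, and let $\calA$ be an adaptive randomized algorithm that makes at most $q$ membership queries to a set $S\subseteq\F_2^n$. Suppose that:
\begin{enumerate}
\item if $S$ is a sumset, then $\calA$ accepts with probability at least $2/3$; and
\item if $S$ is $(1/40)$-far from every sumset, then $\calA$ rejects with probability at least $2/3$.
\end{enumerate}
Then $q>2^{n/2}/60$.
\end{theorem}

Let $H:=\{x\in\F_2^n:x_1=\dots=x_5=0\}$ and $M:=|H|=N/32$. Write $H=U\oplus V$ for subspaces $U,V$ whose dimensions differ by at most one, and let $D:=U\cup V$. Then
\[
0\in D,\qquad D+D=H,\qquad |D|\le3\sqrt M.
\]

\begin{definition}
The set $\Sno$ contains $H$, and contains each other point of $\F_2^n$ independently with probability $1/2$.
\end{definition}

\begin{definition}
Draw $\bh_1,\dots,\bh_5\in H$ uniformly and independently. Let $\bpi:\F_2^n\to H$ be the linear map that is the identity on $H$ and sends the standard basis vector $e_i$ to $\bh_i$ for $1\le i\le5$. Independently, let $\bB\subseteq H$ contain $D$, and contain each other point of $H$ independently with probability $1/2$. Set
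\[
\Syes:=H\cup\bpi^{-1}(\bB).
\]
\end{definition}

We need three facts: $\Syes$ is a sumset, it resembles $\Sno$ on every small set of points, and $\Sno$ is usually far from all sumsets.

\begin{proposition}\label{prop:yes}
Every outcome of $\Syes$ is a sumset.
\end{proposition}

\begin{proof}
Fix outcomes $\pi$ and $B$, and let $T:=\ker\pi$ and $A:=B\cup T$. We have $B+B=H$ because $D\subseteq B\subseteq H$. We have $B+T=\pi^{-1}(B)$ because $\pi$ is the identity on $B$. Finally, $T+T=T\subseteq B+T$ because $0\in B$. Hence $A+A=H\cup\pi^{-1}(B)$.
\end{proof}

\begin{proposition}\label{prop:local}
For all $P\subseteq Q\subseteq\F_2^n$ with $|Q|\le\sqrt M/10$,
\[
\Pr[\Syes\cap Q=P]\;\ge\;\tfrac23\,\Pr[\Sno\cap Q=P].
\]
\end{proposition}

\begin{proof}
If $z\notin H$ then $\bpi(z)$ is uniform on $H$, and if $z\in H$ then $\bpi(z)=z$. So each $x\in Q\setminus H$ has $\bpi(x)\in D$ with probability $|D|/M$. Likewise, for distinct $x,y$, the event $\bpi(x)=\bpi(y)$ says that $\bpi(x+y)=0$, which has probability at most $1/M$. By a union bound, $\bpi$ maps $Q\setminus H$ injectively into $H\setminus D$ except with probability
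\[
\frac{|Q||D|}{M}+\frac{|Q|^2}{2M}\;\le\;\frac3{10}+\frac1{200}\;<\;\frac13.
\]
Condition on any such outcome of $\bpi$. Then $\Syes$ contains $Q\cap H$, and contains each point of $Q\setminus H$ independently with probability $1/2$. This is exactly the distribution of $\Sno\cap Q$.
\end{proof}

\begin{proposition}\label{prop:no}
For $n\ge12$, the set $\Sno$ is $(1/40)$-far from every sumset with probability at least $0.99$.
\end{proposition}

We first deduce the theorem, and then prove Proposition~\ref{prop:no} in Section~\ref{sec:no}.

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Suppose that $q\le2^{n/2}/60$, so that $q\le\sqrt M/10$. Once its random coins are fixed, $\calA$ is a decision tree of depth at most $q$, and we may assume that it never repeats a query. An input $S$ reaches a given leaf exactly when $S\cap Q=P$, where $Q$ is the set of queries on the path to that leaf and $P$ is the set of those answered ``yes.'' Sum Proposition~\ref{prop:local} over the rejecting leaves and average over the coins. Together with Proposition~\ref{prop:no}, this gives
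\[
\Pr[\calA\text{ rejects }\Syes]\;\ge\;\tfrac23\,\Pr[\calA\text{ rejects }\Sno]\;\ge\;\tfrac23\cdot0.99\cdot\tfrac23\;>\;\tfrac13.
\]
But by Proposition~\ref{prop:yes}, $\calA$ rejects $\Syes$ with probability at most $1/3$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:no}}\label{sec:no}

\begin{proof}
A sumset $A+A$ other than $\F_2^n$ misses some $v\ne0$, since $0\in A+A$ unless $A$ is empty. Then $A$ contains at most one point from each of the $N/2$ disjoint pairs $\{x,x+v\}$, which leaves $3^{N/2}$ choices for $A$. So there are at most $1+(N-1)3^{N/2}\le N3^{N/2}$ sumsets.

The set $\Sno$ is uniform over $2^{31N/32}$ possibilities. By~\eqref{eq:ball}, the probability that it fails to be $(1/40)$-far from every sumset is therefore at most
\[
N\cdot3^{N/2}\cdot(40e)^{N/40}\cdot2^{-31N/32}\;\le\;N\cdot2^{(0.793+0.170-0.968)N}\;=\;N\cdot2^{-N/200}.
\]
This is less than $0.01$ for $N\ge2^{12}$.
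\end{proof}

\begin{remark}
A sharper count of sumsets gives a larger $\eps$. Alon and Zamir~\cite[Theorem~1]{AZ24} show that $\F_2^n$ has $(1+o(1))(N-1)2^{N/2}$ sumsets. Let $h$ be the binary entropy function, fix $\eps<1/2$ with $h(\eps)<1/2$ (for example, $\eps=0.11$), and give $H$ a constant codimension $k$ with $2^{-k}<1/2-h(\eps)$. Propositions~\ref{prop:yes} and~\ref{prop:local} hold with the same proofs, now with $M=N/2^k$. Since the sum in~\eqref{eq:ball} is at most $2^{h(\eps)N}$, the failure probability in Proposition~\ref{prop:no} becomes at most $2^{(h(\eps)-1/2+2^{-k}+o(1))N}=o(1)$. So the $\Omega(2^{n/2})$ lower bound holds for every such $\eps$.
\end{remark}

\end{document}
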